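# Escaping sets of reflected walks: exact Hausdorff measure and higher dimensions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Jaerisch and Kesseböhmer found the Hausdorff dimension of the set of orbits whose reflected walk returns infinitely often to a bounded window about the line $n\mapsto\alpha n$. We determine the Hausdorff measure of this set in the critical dimension. For a gauge $t^s\ell(\log 1/t)$ it is zero or infinite according as $\sum\ell(n)n^{-\gamma}$ converges or diverges, where $\gamma\in\{0,\frac12,\frac32\}$ depends on the phase. We also find the dimension for obliquely reflected walks in an orthant of any dimension. It equals the Poincaré exponent on the half-line, but can be strictly smaller in the quadrant. All results allow Hölder steps over a mixing subshift of finite type.

## 1. Results

### 1.1 Setting

Let $(\Sigma,\sigma)$ be a one-sided mixing subshift of finite type with positive entropy. Words are always admissible. Let $\varphi<0$ and $\psi:\Sigma\to\mathbb R^d$ be Hölder, and put $r(w)=\exp\max_{[w]}S_{|w|}\varphi$.

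For an invariant probability $\mu$, write $\operatorname{ent}(\mu)$ for its entropy, $\chi(\mu)=-\int\varphi\,d\mu$ and $v(\mu)=\int\psi\,d\mu$. We assume that $0$ is interior to $\mathrm{Rot}=\{v(\mu)\}$. Let $P$ denote pressure, let $P(\delta_0\varphi)=0$, and let $\mu_0$ be the Gibbs measure of $\delta_0\varphi$.

A *gauge* is a function $f(t)=t^s\ell(\log 1/t)$, where $s>0$ and $\ell:[0,\infty)\to(0,\infty)$ is monotone with $\ell(2t+1)\asymp\ell(t)$. Put
$$F(w)=r(w)^s\ell(|w|)\asymp f(r(w)).$$
We define $\mathcal H^f(A)$ as the limit, as $N\to\infty$, of $\inf\sum F(w)$ over covers of $A$ by cylinders of length at least $N$. Suppose $\Sigma$ codes an expanding Markov interval map $T$ and $\varphi=-\log|T'|$. Then bounded distortion makes this comparable to the Euclidean Hausdorff measure, so all results transfer to the repeller.

For $d=1$ the reflected walk is
$$h_0=0,\qquad h_{n+1}(x)=\max\{0,h_n(x)+\psi(\sigma^nx)\}.$$
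For general $d$ it is defined in §1.4. We study
$$E(\alpha)=\{x:\liminf_n|h_n(x)-n\alpha|<\infty\}.$$
Changing the initial height does not change this set.

The *Poincaré exponent* $\operatorname{Poin}(\alpha)$ is the supremum over $K$ of the critical exponent of $\sum r(w)^s$. The sum runs over words with $|h_{|w|}-|w|\alpha|\le K$ somewhere on $[w]$. Covering gives $\dim_HE(\alpha)\le\operatorname{Poin}(\alpha)$.

### 1.2 Previously known results

Let $d=1$ and $\mathrm{Rot}=[a_-,a_+]$. Put
$$p(s,q)=P(s\varphi+q\psi),\qquad G_s(q)=\max\Big\{p(s,q),\inf_{q'\le0}p(s,q')\Big\}.$$
For $0\le\alpha\le a_+$, let $\delta(\alpha)$ be the unique zero of the strictly decreasing function $s\mapsto\inf_q(G_s(q)-q\alpha)$.

Jaerisch and Kesseböhmer [JK, Theorems 3.4 and 6.2] treat full shifts with integer steps depending on one symbol. They prove
$$\dim_HE(\alpha)=\operatorname{Poin}(\alpha)=\delta(\alpha),$$
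and, for $0<\alpha<a_+$,
$$\dim_H(E(\alpha)\cap E(0))=\min\{\delta(\alpha),\delta(0)\}.$$
Earlier, Gröger, Jaerisch and Kesseböhmer treated unreflected walks [GJK1] and reflected walks at $\alpha=0$ [GJK2]. These are dimension statements for one-dimensional walks. I know of no previous result on the critical Hausdorff measure at atypical rates, or on $d\ge2$.

### 1.3 A zero–infinity law

The function $p(s,\cdot)$ is strictly convex, and its derivative has range $(a_-,a_+)$. As in [JK], let $q^*(s)$ be the second root of $p(s,q)=p(s,0)$, with $q^*(s)=0$ for a double root. Put $a^*(s)=\partial_qp(s,q^*(s))$. The typical escape rate is $\alpha_0=\max\{0,v(\mu_0)\}$.

**Theorem 1.** *Let $d=1$, $\alpha\in[0,a_+)\setminus\{\alpha_0\}$ and $s=\delta(\alpha)$. Put*
$$\gamma=\begin{cases}0&\text{if }\alpha<a^*(s)\quad\text{(case I)},\\ 1/2&\text{if }\alpha=a^*(s)\quad\text{(case II)},\\ 3/2&\text{if }\alpha>a^*(s)\quad\text{(case III)}.\end{cases}$$
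*For every gauge $f(t)=t^s\ell(\log1/t)$,*
$$\mathcal H^f(E(\alpha))=\begin{cases}0&\text{if }\sum_n\ell(n)n^{-\gamma}<\infty,\\ \infty&\text{if }\sum_n\ell(n)n^{-\gamma}=\infty.\end{cases}$$
*In the second alternative the measure is not $\sigma$-finite. At the typical rate, $\delta(\alpha_0)=\delta_0$ and $\mu_0(E(\alpha_0))=1$.*

In the setting of [JK], case I is exactly their strict-gain set, and their phase transitions lie in case II. Taking $\ell=1$, we see that $\mathcal H^{\delta(\alpha)}(E(\alpha))$ is infinite in cases I and II and zero in case III. For $x\mapsto3x \bmod 1$ with steps $(-1,-1,1)$, the three cases are $0<\alpha<\frac13$, $\alpha=\frac13$ and $\frac13<\alpha<1$.

### 1.4 Walks in an orthant

Fix a substochastic $d\times d$ matrix $Q$ of spectral radius less than $1$. For a càdlàg path $X$ starting at $0$, there is a unique path
$$\Gamma X=X+(I-Q^{\mathsf T})L$$
in $\mathbb R_+^d$ such that $L(0)=0$ and each $L_i$ is non-decreasing and increases only when $(\Gamma X)_i=0$. The map $\Gamma$ commutes with rescaling of space and time. It is Lipschitz in the uniform norm on $[0,T]$, with a constant independent of $T$ ([HR]; [W, §14.2]).

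Let $h_n(x)$ be the value at time $n$ of $\Gamma$ applied to $t\mapsto S_{\lfloor t\rfloor}\psi(x)$. For $Q=0$ this is the recursion of §1.1 in each coordinate.

The set
$$\mathcal K=\{(v(\mu),\chi(\mu),e):\mu\text{ invariant},\ 0\le e\le\operatorname{ent}(\mu)\}$$
is compact and convex. A *scenario* is a Lipschitz path $(X,\Lambda,H)$ on $[0,1]$, starting at $0$, whose derivative lies in $\mathcal K$ almost everywhere. It *leads to* $\alpha$ if $\Gamma X(1)=\alpha$, and then $\alpha$ is *attainable*. Maximising over scenarios leading to $\alpha$, put
$$D(\alpha)=\max\ \inf_{0<t\le1}\frac{H(t)}{\Lambda(t)},\qquad \Delta(\alpha)=\max\frac{H(1)}{\Lambda(1)}.$$
Scenarios form a compact set in the uniform norm. Hence both maxima are attained, and both functions are upper semicontinuous.

**Theorem 2.** *Let $d\ge1$.*

1. *For every attainable $\alpha$, the set $\widetilde E(\alpha)=\{x:\liminf|h_n/n-\alpha|=0\}$ has dimension $D(\alpha)$.*
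2. *For $\alpha\in\mathbb R_+^d\cap\operatorname{int}\mathrm{Rot}$, we have $\dim_HE(\alpha)=D(\alpha)$ and $\operatorname{Poin}(\alpha)=\Delta(\alpha)$.*
3. *For countably many such rates, $\dim_H\bigcap_jE(\alpha_j)=\inf_jD(\alpha_j)$.*
4. *On each ray from $0$, $\dim_HE(\alpha)=D(\alpha)$ for all but countably many attainable $\alpha$.*

**Theorem 3.**

1. *If $d=1$, then $\dim_HE(\alpha)=\operatorname{Poin}(\alpha)=\delta(\alpha)$ for all $\alpha\in[0,a_+]$. Moreover, let $f$ be a gauge with $s<\delta_0$. If $\mathcal H^f(E(\alpha_j))=\infty$ for countably many $\alpha_j\in[0,a_+)$, then $\mathcal H^f(\bigcap_jE(\alpha_j))=\infty$.*
2. *Let $d=2$ and $Q=0$. Take $x\mapsto4x\bmod1$ with steps $(1,-1),(0,1),(0,1),(-1,0)$. Then $\dim_HE(\alpha)<\operatorname{Poin}(\alpha)$ for all $\alpha$ in a neighbourhood of $(9/25,6/25)$.*

Theorems 2(3) and 3(1) contain the results of [JK] quoted above.

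## 2. Preliminaries

Positive constants $c,C$ may change from line to line. They do not depend on words or times unless this is indicated. We write $\nu_w=\nu(\,\cdot\mid[w])$, and $\mathcal F_n$ for the $\sigma$-algebra of $n$-cylinders.

We use standard facts from thermodynamic formalism [B]. A Hölder function $g$ has bounded distortion and a unique equilibrium measure $\nu$. This measure has positive entropy and satisfies $\nu[x|_n]\asymp e^{S_ng(x)-nP(g)}$. For Borel sets $A$ it also satisfies
$$|\nu_w(\sigma^{-|w|-j}A)-\nu(A)|\le Ce^{-cj}\nu(A)\qquad(j\ge0).\tag{1}$$
In particular, the weak law of large numbers for $S_n\psi\circ\sigma^{|w|}$ holds under $\nu_w$ uniformly in $w$.

For a gauge, $\ell(t)\asymp\ell(t')$ whenever $1+t\asymp1+t'$, and
$$C^{-1}(1+n)^{-C}\le\ell(k+n)/\ell(k)\le C(1+n)^C.\tag{2}$$
Hence, if $s<\delta_0$ and $u$ extends $w$,
$$\mu_{0,w}[u]\le C_0e^{-c(|u|-|w|)}F(u)/F(w).\tag{3}$$

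Call $U\subset\Sigma$ *$f$-thick* if there is a constant $C$ with the following property. For every sufficiently long word $w$, of length $k$, there are a probability $m$ on $[w]$ and an $m$-a.s. finite stopping time $\tau$ for $(\mathcal F_{k+n})_{n\ge0}$ such that, for $m$-a.e. $x$, we have $[x|_{k+\tau}]\subset U$ and
$$m[u]\le C\,F(u)/F(w)\qquad\text{for }u=x|_{k+n},\ 0\le n\le\tau(x).\tag{4}$$

The next lemma is a symbolic variant of the large intersection principles of Falconer [F] and He [He].

**Lemma 4.** *If $s<\delta_0$ and $U_1,U_2,\dots$ are $f$-thick, then $\mathcal H^f$ is not $\sigma$-finite on $\bigcap_j U_j$.*

*Proof.* Let $C_j$ be the constant for $U_j$. We generate a random sequence in stages. The *load* of a word $u$ is the probability of reaching it, divided by $F(u)$.

At stage $j$, first extend the current word according to the conditional law of $\mu_0$. By (3), we can add so many symbols that every resulting word is long enough for $U_j$ and has load at most $1/(jC_jC_0)$. Then extend according to the measure $m$ for $U_j$, up to time $\tau$. During this second extension the load is at most $1/(jC_0)$. During the first extension of stage $j+1$ it is at most $1/j$.

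The possible outcomes of each extension have disjoint cylinders. So the law $\lambda$ of the resulting sequence gives $[u]$ exactly the probability of reaching $u$. Thus $\lambda$ is carried by $\bigcap U_j$, and $\lambda[x|_n]/F(x|_n)\to0$ almost surely.

Suppose $\mathcal H^f(A)<\infty$. The points of $A$ with $\lambda[x|_n]\le\varepsilon F(x|_n)$ for all $n\ge N$ have outer $\lambda$-measure at most $\varepsilon\mathcal H^f(A)$. Letting $N\to\infty$ and then $\varepsilon\to0$ gives $\lambda(A)=0$. So countably many such sets cannot cover $\bigcap U_j$. ∎

## 3. Proof of Theorem 1

Put
$$W_n(x)=\max_{[x|_n]}S_n\psi,\qquad L_n=\max_{0\le i\le n}(-W_i).$$
In this section we replace $h_n$ by $W_n+L_n$. This changes $h_n$ by a bounded amount and makes it $\mathcal F_n$-measurable. Let $b$ bound the increments of $W$, and hence those of $h$.

Fix $K\ge b+\alpha$. A *hit* is a time $n$ with $|h_n-n\alpha|\le K$. Every crossing of the line $n\alpha$ produces a hit. We must prove two things:

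- If the series converges, the points with infinitely many hits form an $\mathcal H^f$-null set, for each $K$.
- If it diverges, the sets $U_N=\{\text{there is a hit at some time}\ge N\}$ are $f$-thick.

Given a word $w$ of length $k$, primes denote increments after time $k$. Thus $W'_n=W_{k+n}-W_k$. We also put $L'_n=\max_{0\le i\le n}(-W'_i)$.

### 3.1 Fluctuation estimates

The following bounds are of classical type; see [GQX] for sharp persistence asymptotics. We prove the uniform version we need by Gordin's martingale approximation.

**Lemma 5.** *Let $\nu$ be the Gibbs measure of a Hölder potential, with $v(\nu)=\alpha$. Let $q\ne0$, $Y_n=q(W_n-n\alpha)$ and $\rho_z=\min\{n:Y'_n>z\}$. There is $z_0\ge1$ such that, for all $w$, $z\ge z_0$ and $N\ge1$:*

- (a) $\nu_w(\rho_z>N)\le Cz/\sqrt N$;
- (b) $\nu_w(\rho_{z_0}>N)\ge c/\sqrt N$;
- (c) $\nu_w(\rho_z\le N)\le e^{-cz^2/N}$.

*Proof.* Put $g=q(\psi-\alpha)$ and
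$$M_n=\sum_{i\ge0}\big(\mathbb E_\nu[g\circ\sigma^i\mid\mathcal F_{k+n}]-\mathbb E_\nu[g\circ\sigma^i\mid\mathcal F_k]\big).$$
By (1) the series converges, and $M$ is a $\nu_w$-martingale with $M_0=0$. By (1) and Hölder continuity, some $B\ge1$ bounds both $|M_n-Y'_n|$ and $|M_{n+1}-M_n|$. Put $z_0=2B$. Azuma's maximal inequality gives (c).

Since $\mathrm{Rot}$ is not a point, $|S_ng|$ is unbounded. By mixing, there is $n_1$ such that every word has an extension by $n_1$ symbols along which $M$ changes by at least $1$. This extension has conditional probability at least $c$. Hence $M_{in_1}^2-ci$ is a submartingale. Rounding up to a multiple of $n_1$ gives
$$\mathbb ET\le C(1+\mathbb EM_T^2)$$
for bounded stopping times $T$.

Now let $T$ be the exit time of $M$ from $[-R,y]$, where $B\le y\le R$. Truncation shows that $\mathbb ET<\infty$, that the last inequality holds for $T$, and that $\mathbb EM_T=0$. Since $M_T\in[-R-B,y+B]$, we have $\mathbb EM_T^2\le(y+B)(R+B)$. Therefore
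$$\mathbb ET\le CyR,\qquad\frac{y}{R+B+y}\le\nu_w(M_T<-R)\le\frac{y+B}R.$$

For (a), take $y=z+B$ and $R=\sqrt N$; the claim is trivial if $y>R$. The event $\rho_z>N$ requires $T>N$ or $M_T<-R$, and both have probability at most $Cz/\sqrt N$.

For (b), take $y=B$ and $R=2B\sqrt N$. After exiting below $-R$, the martingale stays negative for $N$ more steps with probability at least $3/4$, by Kolmogorov's inequality. On this event $\rho_{z_0}>N$. ∎

### 3.2 Parameters and a reduction

If $q^*(s)\le0$, then $G_s=p(s,\cdot)$. Otherwise $G_s$ equals $p(s,0)$ on $[0,q^*(s)]$ and $p(s,\cdot)$ elsewhere. So, as in [JK], for $\alpha\ge0$,
$$\inf_q(G_s(q)-q\alpha)=\begin{cases}p(s,0)-q^*(s)\alpha,&\alpha\le a^*(s),\\ \inf_q(p(s,q)-q\alpha),&\alpha\ge a^*(s).\end{cases}\tag{5}$$

*The typical rate.* Formula (5) gives $\delta(\alpha_0)=\delta_0$. If $v(\mu_0)\le0$, then $\inf W_n=-\infty$ $\mu_0$-a.s., by the ergodic theorem or Lemma 5(a). So $h_n=0$ infinitely often. If $v(\mu_0)>0$, then a.s. $L_\infty<\infty$, and $W_n-n\alpha_0$ changes sign infinitely often by Lemma 5(a) with $q=\pm1$. In both cases $\mu_0(E(\alpha_0))=1$.

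From now on $\alpha\ne\alpha_0$ and $s=\delta(\alpha)$. In cases I and II put $q=q^*(s)$. In case III let $q>q^*(s)$ solve $\partial_qp(s,q)=\alpha$. By (5), $p(s,q)=q\alpha$.

Let $\nu$ be the Gibbs measure of $s\varphi+q\psi$, and let $Y_n=q(W_n-n\alpha)$. If $u$ extends $w$ by $n$ symbols, then
$$\nu_w[u]\asymp(r(u)/r(w))^se^{Y'_n}.\tag{6}$$
In particular, at a hit $n$,
$$F(x|_n)\asymp\nu[x|_n]\,e^{qL_n}\ell(n).\tag{7}$$
We have $v(\nu)>\alpha$ in case I, and $v(\nu)=\alpha$ in cases II and III.

We claim that
$$0<s<\delta_0,\qquad q(\alpha-\alpha_0)>0.\tag{8}$$
At $s=0$, the left side of (5) is at least $\inf_q(p(0,q)-q\alpha)$. This is the entropy of a Gibbs measure, so it is positive. Hence $s>0$.

In cases I and II we have $a^*(s)\ge0$, so $\partial_qp(s,0)\le0$. If $\alpha=0$, then $p(s,0)=0$, so $s=\delta_0$ and $\alpha_0=0$, which is excluded. Thus $\alpha>0$, $q>0$ and $p(s,0)=q\alpha>0$. Hence $s<\delta_0$.

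In case III, $\operatorname{ent}(\nu)=s\chi(\nu)$ and $\nu\ne\mu_0$. So again $s<\delta_0$.

Finally, the variational principle applied to $\mu_0$ gives $q(\alpha-v(\mu_0))\ge(\delta_0-s)\chi(\mu_0)>0$. The numbers $\alpha-v(\mu_0)$ and $\alpha-\alpha_0$ have the same sign. This proves (8).

Under $\mu_0$ we have $h_n/n\to\alpha_0$, so $q(h_n-n\alpha)\to-\infty$. If $q(h_k-k\alpha)\ge0$ on $[w]$, then by (3) the measure $m=\mu_{0,w}$, stopped at the next hit, satisfies (4). To prove thickness we may therefore assume
$$y:=-q(h_k-k\alpha)>0,$$
and we take
$$\tau=\min\{n:q(h_{k+n}-(k+n)\alpha)\ge0\}.\tag{9}$$
Then $k+\tau$ is a hit. It remains to find $m$ satisfying (4) with a constant independent of $w$.

### 3.3 Cases I and II

Put $\beta=1$ in case I and $\beta=2$ in case II. The series in Theorem 1 converges if and only if $\sum_j\ell(j^\beta)$ does.

Let $\mu$ be the Gibbs measure of $s\varphi$. It has negative drift, because $q^*(s)>0$. Since $p(s,q)=p(s,0)$, we have $\nu_w[u]\asymp\mu_w[u]e^{qW'_n}$.

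Let $T_t=\min\{n:W'_n\le-t\}$. Summing over the cylinders stopped at $T_t$ gives the Cramér–Lundberg bounds
$$\nu_w(T_t<\infty)\le Ce^{-qt}\quad(t\ge0),\qquad\nu_w(T_t\le At)\ge ce^{-qt}\quad(t\ge1).\tag{10}$$
Here $A$ is chosen, by the law of large numbers, so that $\mu_w(T_t\le At)\ge1/2$.

**Convergence.** Now $\ell$ decreases to $0$. Take $w$ empty.

First consider the points with infinitely many hits and $L_\infty\le j$. Cover them by the cylinders of their first hit after time $N$. These cylinders are disjoint, so (7) gives $\sum F\le Ce^{qj}\ell(N)\to0$.

It remains to treat $L_\infty=\infty$. Let $\zeta_j$ be the first hit $n$ with $j\le L_n<j+1$. Each remaining point has $\zeta_j<\infty$ for infinitely many $j$. Also $\zeta_j\ge T_j\ge j/b$. By (7), the cylinders stopped at $\zeta_j$ have total weight
$$\sum F\le Ce^{qj}\int_{\zeta_j<\infty}\ell(\zeta_j)\,d\nu.\tag{11}$$
In case I this is at most $C\ell(j)$, by (10).

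In case II, note that
$$Y_{\zeta_j}\ge-q(j+1+K),\qquad Y_{T_j}\le-qj-q\alpha j/b.$$
So for large $j$, $Y$ must rise by more than $cj$ between $T_j$ and $\zeta_j$. By Lemma 5(c), the conditional probability that this takes at most $2^{-i}j^2$ steps is at most $e^{-c2^i}$. Also $\ell(2^{-i-1}j^2)\le C^{i+1}\ell(j^2)$. Summing over $i\ge0$ and using (10) bounds (11) by $C\ell(j^2)$.

In both cases (11) is summable in $j$. Hence the remaining points form a null set too.

**Divergence.** If $\ell$ is non-decreasing, then (4) for $\ell\equiv1$ implies (4) for $\ell$. So assume that $\ell$ is non-increasing. Put
$$\Omega_j=\{T_j<\infty,\ L'_\infty\le j+B,\ \tau\le A'j^\beta\}.$$
We claim that, for suitable constants $B$ and $A'$,
$$\nu_w(\Omega_j)\ge ce^{-qj}\qquad(j\ge j_0(w)).\tag{12}$$

Take $j\ge k$ large, and condition on a cylinder stopped at $T_j\le Aj$. By (10), a further descent by $B-b$ has probability at most $1/4$ if $B$ is large. Next,
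$$h_{k+T_j+n}\ge W'_{T_j+n}-W'_{T_j}.$$
So $\tau\le T_j+n$ as soon as the right side exceeds $n\alpha+(A+1)\alpha j$. With probability at least $3/4$, this happens for some $n\le Cj^\beta$. In case I this follows from the law of large numbers, and in case II from Lemma 5(a). Together with (10), this proves (12).

Define
$$m=\frac1Z\sum_{j=j_0}^{j_1}\ell(j^\beta)e^{qj}\,\nu_w|_{\Omega_j},$$
where $Z$ normalises $m$. By (12), $Z\ge c\sum_{j=j_0}^{j_1}\ell(j^\beta)$, which tends to infinity with $j_1$. Let $u=x|_{k+n}$ with $n\le\tau(x)$. We split $m[u]$ into two parts.

*Terms with $j>L'_n$.* After $u$, the walk must still descend by $j+W'_n$. So (10) gives $\nu_w(\Omega_j\cap[u])\le C\nu_w[u]e^{-q(j+W'_n)}$. By (6) and (2), these terms contribute at most
$$C\nu_w[u]e^{-qW'_n}\le C(r(u)/r(w))^se^{-q\alpha n}\le CF(u)/F(w).$$

*Terms with $j\le L'_n$.* Since $\tau\ge n$ on $[u]$, such a term vanishes unless $j\ge L'_n-B$ and $n\le A'j^\beta$. So at most $B+1$ terms remain, and each has $\ell(j^\beta)\le C\ell(n)$. Moreover,
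$$W'_n+L'_n\le h_{k+n}\le(k+n)\alpha+K.$$
By (6), these terms contribute at most
$$CZ^{-1}\ell(n)e^{qk\alpha}(r(u)/r(w))^s\le C_wZ^{-1}F(u)/F(w),$$
where $C_w$ does not depend on $u$ or $j_1$.

Choose $j_1$ so that $Z\ge C_w$. Then (4) holds with a constant independent of $w$, and Lemma 4 applies.

### 3.4 Case III

In this subsection $N$ runs through the powers of $2$. The series in Theorem 1 converges if and only if $\sum_N\ell(N)/\sqrt N$ does.

**Convergence.** Take $w$ empty. Cover $\{\sup Y_n=\infty\}$ by the cylinders stopped at $\rho_z$. Their lengths are at least $cz$. By (6) and Lemma 5(a), their total weight is at most
$$Ce^{-z}\int\ell(\rho_z)\,d\nu\le Cze^{-z}\sum_N\ell(N)/\sqrt N.$$
This tends to $0$ as $z\to\infty$. So it suffices to treat the points with $\sup Y_n\le z$, for fixed $z\ge z_0$.

Within $\{\rho_z>N\}$, take the cylinders of the first hit in $[N,2N)$. If $q<0$, then (7) and Lemma 5(a) bound their total weight by $C_z\ell(N)/\sqrt N$.

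If $q>0$, use $e^{qL_n}\le\sum_{i\ge0}e^{-qW_i}$. Since $q>\max\{0,q^*(s)\}$, the number $\eta=p(s,q)-p(s,0)$ is positive. By (6), $\int e^{-qW_i}d\nu\le Ce^{-\eta i}$. Also
$$\nu(\rho_z>N\mid\mathcal F_i)\le C(z+i)/\sqrt N.$$
For $i\le N/2$ this follows from Lemma 5(a) and $|Y_i|\le Ci$. For $i>N/2$ it is trivial. So the total weight is at most
$$C\ell(N)N^{-1/2}\sum_i(z+i)e^{-\eta i}\le C_z\ell(N)/\sqrt N.$$

These bounds are summable in $N$. Each point with $\sup Y_n\le z$ and infinitely many hits is covered for infinitely many $N$. Hence these points form a null set.

**Divergence.** Now $\ell$ must be non-decreasing. For $n<\tau$ we have
$$0>q(h_{k+n}-(k+n)\alpha)\ge Y'_n-y.$$
For $q>0$ this holds because $L$ is non-decreasing. For $q<0$, the walk stays strictly above the line before $\tau$, so no reflection occurs and the second relation is an equality. Consequently $\tau\le\rho_y$, and $Y'_n\le y+C$ for $n\le\tau$.

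By Lemma 5(a) and (b), there is a constant $A$ with $\nu_w(N<\rho_{z_0}\le AN)\ge c/\sqrt N$. Put
$$\Omega_N=\{\rho_{z_0}>N,\ \tau\le(A+1)N\}.$$
After time $\rho_{z_0}$, a further rise by $y+z_0$ occurs within $N$ steps with probability at least $1/2$, provided $N\ge N_0(w)$. This is Lemma 5(a) again. Hence $\nu_w(\Omega_N)\ge c/\sqrt N$ for such $N$.

Define the probability
$$m=\frac1Z\sum_{N_0\le N\le N_1}\ell(N)\,\nu_w|_{\Omega_N},\qquad Z\ge c\sum_{N_0\le N\le N_1}\frac{\ell(N)}{\sqrt N}.$$
Let $u=x|_{k+n}$ with $n\le\tau(x)$.

*Terms with $N\ge2n$.* They vanish unless $Y'_n\le z_0$. In that case Lemma 5(a) gives $\nu_u(\Omega_N)\le C(1+|Y'_n|)/\sqrt N$. By (6), they contribute at most
$$C(r(u)/r(w))^se^{Y'_n}(1+|Y'_n|)\le C(r(u)/r(w))^s\le CF(u)/F(w).$$

*Terms with $N<2n$.* They vanish unless $n\le(A+1)N$. So boundedly many remain, each with $\ell(N)\asymp\ell(n)$. They contribute at most
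$$CZ^{-1}\ell(n)e^y(r(u)/r(w))^s\le C_wZ^{-1}F(u)/F(w).$$

Choose $N_1$ so that $Z\ge C_w$. This proves (4), and Lemma 4 completes the proof of Theorem 1. ∎

## 4. Proof of Theorem 2

The exponent $\Delta$ counts words at the final time, whereas a cover may stop at any earlier time. The same distinction separates expected from almost sure growth along paths in branching processes [BBHHR].

### 4.1 Upper bounds

We use the large deviation upper bound [K] in the following form. Consider the words of length $M$ on which $(S_M\psi,-S_M\varphi)/M$ takes a value in a given closed set. Their number has exponential growth rate at most the largest entropy of a measure with $(v,\chi)$ in that set. If there is no such measure, there are no such words for large $M$.

Apply this to a finite cover by small closed cubes. For each $\varepsilon>0$ we obtain finitely many *types* $(v,\chi,e)\in\mathcal K$ with the following properties for large $M$. Each word $u$ of length $M$ has a type with
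$$|S_M\psi/M-v|\le\varepsilon,\qquad|S_M\varphi/M+\chi|\le\varepsilon\qquad\text{on }[u],$$
and at most $\exp(M(e+\varepsilon))$ words have that type.

Fix $s>D(\alpha)$. The continuous functional $\min_t(H-s\Lambda)(t)$ is negative on every scenario leading to $\alpha$. By compactness, there is $\eta>0$ such that it is at most $-2\eta$ whenever $|\Gamma X(1)-\alpha|\le\eta$.

Take $J$ large and $\varepsilon$ small. Suppose that $n$ is large and $|h_n(x)/n-\alpha|\le\eta/2$. Put $M=\lfloor n/J\rfloor$. Use the types of the first $J$ blocks of length $M$ in $x$ as the slopes of a scenario with $J$ linear pieces of equal duration.

The component $X$ of this scenario is within $C(\varepsilon+1/J)$ of $t\mapsto S_{\lfloor nt\rfloor}\psi(x)/n$. Since $\Gamma$ is Lipschitz, $|\Gamma X(1)-\alpha|\le\eta$. So $(H-s\Lambda)(j/J)\le-2\eta$ for some $1\le j\le J$. The words of length $jM$ with these first $j$ types satisfy
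$$\sum r(u)^s\le\exp\big(JM(-2\eta+(1+s)\varepsilon)\big)\le e^{-\eta JM}.$$

The number of type sequences does not depend on $M$, and this bound is summable in $M$. Each point of $\widetilde E(\alpha)$ is covered for infinitely many $M$. Hence
$$\dim_HE(\alpha)\le\dim_H\widetilde E(\alpha)\le D(\alpha).$$

For $s>\Delta(\alpha)$, the same argument applies to the functional $(H-s\Lambda)(1)$, with $j=J$. Since $n-JM<J$, it bounds the Poincaré series. Thus
$$\operatorname{Poin}(\alpha)\le\Delta(\alpha)\qquad\text{for every attainable }\alpha.\tag{13}$$

### 4.2 Following a scenario

**Lemma 6.** *Let $0<s<s'$ and $\theta=\frac12(s'-s)\min|\varphi|$. Suppose a scenario leads to $\alpha'$ and satisfies $H(1)\ge s'\Lambda(1)$. For each $\varepsilon>0$ there is $C$ with the following property.*

*For every word $w$ and arbitrarily large $N$, there is a probability $m$ on the extensions $u$ of $w$ by $N$ symbols such that, whenever $m[u]>0$,*
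$$|h_{|u|}-|u|\alpha'|\le\varepsilon N\text{ on }[u],\qquad m[u]\le Ce^{-\theta N}(r(u)/r(w))^s.$$
*If $H\ge s'\Lambda$ on $[0,1]$, then also $m[u']\le C(r(u')/r(w))^s$ for all intermediate words $u'$.*

*Proof.* Replace the scenario by its linear interpolation at the points $j/J$. This preserves the inequalities assumed of $H$ and $\Lambda$, and moves $X$ by $O(1/J)$. The slopes $(v_j,\chi_j,e_j)$ lie in $\mathcal K$, by convexity.

Every invariant measure is a weak* limit of ergodic measures whose entropies converge to its entropy [EKW]. Combine this with the Birkhoff and Shannon–McMillan–Breiman theorems. For $\varepsilon'>0$ we obtain ergodic measures $\mu_j$, $1\le j\le J$, and sets of positive $\mu_j$-measure on which, for all $i$,
$$|S_i\psi-iv_j|+|S_i\varphi+i\chi_j|\le\varepsilon'i+C,\qquad\mu_j[x|_i]\le Ce^{-i(e_j-\varepsilon')}.$$

Draw independent blocks of length $M$ from the $\mu_j$ conditioned on these sets. Append them to $w$ in order, using connecting words of a fixed length $n_0$. Put $N=J(M+n_0)$. For a resulting prefix $u'$ of length $|w|+n$,
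$$m[u']\le Ce^{-NH(n/N)+\varepsilon'n},\qquad r(u')/r(w)\ge ce^{-N\Lambda(n/N)-\varepsilon'n}.$$
Take $(1+s)\varepsilon'\le\theta$. Since $N\Lambda(n/N)\ge n\min|\varphi|$, we get
$$m[u']\le Ce^{-\theta n}(r(u')/r(w))^s$$
whenever $H(n/N)\ge s'\Lambda(n/N)$.

As $M\to\infty$, the rescaled path of Birkhoff sums on $[u]$ is within $O(\varepsilon'+1/J)+o(1)$ of the original $X$. Take $J$ large and $\varepsilon'$ small. The Lipschitz property of $\Gamma$ then gives the estimate on $h_{|u|}$. ∎

Let $0<s<s'<D(\alpha)$, and note that $D(\alpha)\le\delta_0$. By Lemma 6, the sets
$$\{x:|h_n/n-\alpha|<1/j\text{ for some }n\ge j\}$$
are $t^s$-thick. Lemma 4 now proves part 1.

### 4.3 Hitting a bounded window

The next lemma is a uniform bounded-deviation statement, in the spirit of [Z].

**Lemma 7.** *For compact $V\subset\operatorname{int}\mathrm{Rot}$ there is $C$ such that each $v\in V$ admits a point $x$ with $\sup_n|S_n\psi(x)-nv|\le C$.*

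*Proof.* Choose $\varepsilon>0$ with $v+\varepsilon e\in\mathrm{Rot}$ for all $v\in V$ and all unit vectors $e$. Integrating against a measure with mean $v+\varepsilon e$ shows that, for every $M$, some point satisfies $\langle S_M\psi-Mv,e\rangle\ge\varepsilon M$.

Fix $M$ large and build $x$ block by block. Let $z$ be the current value of $S_n\psi-nv$, at some point of the current cylinder. Append a connecting word and a block of length $M$ chosen for $e=-z/|z|$ (any $e$ if $z=0$). By bounded distortion, the new value $z'$ satisfies $\langle z'-z,e\rangle\ge1$ and $|z'-z|\le C$. So
$$|z'|^2\le|z|^2-2|z|+C^2,$$
and the values stay uniformly bounded. ∎

Let $\alpha\in\mathbb R^d_+\cap\operatorname{int}\mathrm{Rot}$, and let $V\subset\operatorname{int}\mathrm{Rot}$ be a closed ball about $\alpha$. Take $0<s<s'<D(\alpha)$. Choose $\omega>0$ with $\omega s\|\varphi\|_\infty\le\theta$. Apply Lemma 6 with $\alpha'=\alpha$ and with $\varepsilon/\omega$ small.

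For each resulting word $u$, put $n=|u|$ and $N'=\lfloor\omega N\rfloor$, and pick $x\in[u]$. Then
$$v=\frac{(n+N')\alpha-h_n(x)}{N'}\in V.\tag{14}$$
Extend $u$ by $N'$ symbols, using a connecting word followed by the point from Lemma 7.

Consider the path of $x$ up to time $n$, continued linearly with slope $v$. The segment from $h_n(x)$ to $(n+N')\alpha$ lies in the orthant, so the reflection of this path follows that segment. Every path in the extended cylinder stays within a bounded distance of this path. Therefore
$$|h_{n+N'}-(n+N')\alpha|\le K$$
on the extended cylinder, where $K$ depends only on $V$ and the system.

The extension multiplies $r^s$ by at least $ce^{-\theta N}$, which the factor $e^{-\theta N}$ in Lemma 6 absorbs. So the sets
$$\{x:|h_n-n\alpha|\le K\text{ for some }n\ge j\}$$
are $t^s$-thick. Lemma 4 gives $\dim_HE(\alpha)=D(\alpha)$. Applied to all the $\alpha_j$ together, it gives part 3.

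If only $s<s'<\Delta(\alpha)$, the same construction still gives $m[u]\le Cr(u)^s$ for the final extended words, when $w$ is empty. Hence $\sum r(u)^s\ge1/C$ over words ending in the window, for infinitely many lengths. So $\operatorname{Poin}(\alpha)\ge\Delta(\alpha)$. With (13), this proves part 2.

For part 4, put $D=-\infty$ at unattainable rates. Suppose that
$$\limsup_{\omega\downarrow0}D((1+\omega)\alpha)\ge D(\alpha).\tag{15}$$
Choose $\omega$ as above and such that $D((1+\omega)\alpha)>s'$. Run the construction with $\alpha'=(1+\omega)\alpha$. The velocity in (14) is now $O(\varepsilon/\omega)+o(1)$. So it lies in a closed ball about $0$ inside $\operatorname{int}\mathrm{Rot}$, and again $\dim_HE(\alpha)=D(\alpha)$.

It remains to count the failures of (15) on a ray. Write $g(t)$ for $D$ along the ray. If (15) fails at $t$, there are rationals $a<g(t)$ and $t_1>t$ with $g<a$ on $(t,t_1)$. Then $t=\max\{t'<t_1:g(t')\ge a\}$, so the pair $(a,t_1)$ determines $t$. There are therefore only countably many failures. ∎

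## 5. Proof of Theorem 3

By the variational principle, every scenario satisfies, almost everywhere and for all $s$ and $q$,
$$H'-s\Lambda'+\langle q,X'\rangle\le P(s\varphi+\langle q,\psi\rangle).\tag{16}$$
In this section primes denote derivatives.

### 5.1 The half-line

Let a scenario lead to $\alpha$, and let $X$ attain its minimum at $t$. Then $X(t)\le0$ and $X(1)-X(t)=\alpha$. Integrate (16) over $[0,t]$ with an arbitrary non-positive parameter, and over $[t,1]$ with parameter $q$. This gives
$$H(1)-s\Lambda(1)\le t\inf_{\tilde q\le0}p(s,\tilde q)+(1-t)p(s,q)-q\alpha\le G_s(q)-q\alpha.$$
Taking $s=\delta(\alpha)$ and the infimum over $q$ shows that $\Delta(\alpha)\le\delta(\alpha)$. By (13),
$$\dim_HE(\alpha)\le\operatorname{Poin}(\alpha)\le\delta(\alpha).$$
For $\alpha<a_+$, Theorem 1 gives equality.

Now let $\alpha=a_+$ and $s=\delta(a_+)$. For $q\ge0$, let $\nu_q$ be the Gibbs measure of $s\varphi+q\psi$. By (5),
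$$\operatorname{ent}(\nu_q)-s\chi(\nu_q)\ge p(s,q)-qa_+\ge0.$$
Take a weak* limit as $q\to\infty$, and then a suitable ergodic component. Since entropy is upper semicontinuous, we obtain an ergodic $\mu$ with $v(\mu)=a_+$ and $\operatorname{ent}(\mu)\ge s\chi(\mu)$.

The function $g=\sup_{n\ge0}(S_n\psi-na_+)$ is bounded. Indeed, adding boundedly many symbols closes any word into a periodic orbit, whose mean is at most $a_+$. Also $g\ge\psi-a_++g\circ\sigma$, and integration forces equality $\mu$-a.e. So $S_n\psi-na_+$, and with it $h_n-na_+$, is bounded $\mu$-a.e. Hence
$$\dim_HE(a_+)\ge\operatorname{ent}(\mu)/\chi(\mu)\ge s.$$

For the intersection statement, let $s$ now be the exponent of $f$. The hypothesis forces $\delta(\alpha_j)\ge s$. If $\delta(\alpha_j)=s$, then the series of Theorem 1 diverges, and §3 shows that $E(\alpha_j)$ contains a countable intersection of $f$-thick sets. If $\delta(\alpha_j)>s$, then §4.3 gives the same with $t^{s_1}$-thick sets for some $s_1>s$. These are $f$-thick by (2). Lemma 4 finishes part 1.

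### 5.2 The quadrant

Here $\Lambda(t)=t\log4$. The rate
$$\alpha=\big(\tfrac9{25},\tfrac6{25}\big)=\tfrac{28}{75}(1,-1)+\tfrac{46}{75}(0,1)+\tfrac1{75}(-1,0)$$
is interior to $\mathrm{Rot}$, as is $0$. For $q=(\log x,\log y)$ we have $P(\langle q,\psi\rangle)=\log g(x,y)$, where
$$g(x,y)=x/y+2y+1/x.$$
In particular,
$$g(1,1)=4,\qquad g(1,2)=\tfrac{11}2,\qquad g(4,1)=g(4,2)=\tfrac{25}4.$$
The equilibrium measures at $(4,1)$ and $(4,2)$ are Bernoulli. Their means are
$$v_1=(15,-8)/25,\qquad v_2=(7,8)/25.$$

Let a scenario lead to $\alpha$, and let $X_i$ attain its minimum at $t_i$. Then $X_i(1)-X_i(t_i)=\alpha_i$. Integrate (16) with $s=0$ and
$$q(t)=\big(\mathbf 1_{t>t_1}\log4,\ \mathbf 1_{t>t_2}\log2\big).$$
This gives
$$H(1)\le\log\tfrac{25}4-\tfrac{24}{25}\log2.\tag{17}$$

Suppose equality holds. Then $t_1=0$, since $g(1,1)$ and $g(1,2)$ are less than $25/4$. By uniqueness of equilibrium measures, $X'=v_1$ on $(0,t_2)$ and $X'=v_2$ on $(t_2,1)$, and $H'$ is the corresponding entropy. The second coordinate gives $8(1-t_2)=6$, so $t_2=1/4$.

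Conversely, this scenario leads to $\alpha$ and gives equality in (17). It is therefore the unique maximiser for $\Delta$, and
$$\Delta(\alpha)=\log_25-\tfrac{37}{25}.$$
On its first segment, however,
$$\frac{H(t)}{\Lambda(t)}=\frac{\log\frac{25}4-\frac{15}{25}\log4}{\log4}=\log_25-\tfrac{40}{25}<\Delta(\alpha).$$
If $D(\alpha)=\Delta(\alpha)$, a maximiser for $D$ would also maximise $\Delta$. It would then be this scenario, which is impossible. Hence $D(\alpha)<\Delta(\alpha)$.

Finally, fix $\omega>0$. For $\tilde\alpha$ close to $\alpha$, append to this scenario a straight piece of duration $\omega$, with $H'=0$, that moves the reflected path from $\alpha$ to $(1+\omega)\tilde\alpha$. Its slope is close to $\alpha$, so it lies in $\mathrm{Rot}$. Rescaling gives $\Delta(\tilde\alpha)\ge\Delta(\alpha)/(1+\omega)$.

So $\Delta$ is lower semicontinuous at $\alpha$. Since $D$ is upper semicontinuous, $D<\Delta$ on a neighbourhood of $\alpha$. Theorem 2(2) completes the proof. ∎

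## References

[B] R. Bowen, *Equilibrium States and the Ergodic Theory of Anosov Diffeomorphisms*, Lecture Notes in Math. 470, Springer, 1975.

[BBHHR] J. Berestycki, É. Brunet, J. Harris, S. Harris, M. Roberts, Growth rates of the population in a branching Brownian motion with an inhomogeneous breeding potential, *Stochastic Process. Appl.* 125 (2015).

[EKW] A. Eizenberg, Y. Kifer, B. Weiss, Large deviations for $\mathbb Z^d$-actions, *Comm. Math. Phys.* 164 (1994).

[F] K. Falconer, Sets with large intersection properties, *J. London Math. Soc.* 49 (1994).

[GJK1] M. Gröger, J. Jaerisch, M. Kesseböhmer, Thermodynamic formalism for transient dynamics on the real line, *Nonlinearity* 35 (2022); arXiv:1905.09077.

[GJK2] M. Gröger, J. Jaerisch, M. Kesseböhmer, Dimension gap and phase transition for one-dimensional random walks with reflective boundary, arXiv:2601.05698.

[GQX] I. Grama, J.-F. Quint, H. Xiao, Conditioned limit theorems for hyperbolic dynamical systems, *Ergodic Theory Dynam. Systems* 44 (2024).

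[He] Y. He, A unified approach to mass transference principle and large intersection property, arXiv:2402.00513.

[HR] J. M. Harrison, M. I. Reiman, Reflected Brownian motion on an orthant, *Ann. Probab.* 9 (1981).

[JK] J. Jaerisch, M. Kesseböhmer, Dimension spectra of escaping sets for one-dimensional random walks with a reflecting boundary, arXiv:2611.40728.

[K] Y. Kifer, Large deviations in dynamical systems and stochastic processes, *Trans. Amer. Math. Soc.* 321 (1990).

[W] W. Whitt, *Stochastic-Process Limits*, Springer, 2002.

[Z] K. Ziemian, Rotation sets for subshifts of finite type, *Fund. Math.* 146 (1995).
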